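\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[CM Jacobians and fixed points]{Finiteness of curves with CM Jacobians and an automorphism with many fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

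\begin{abstract}
We study the Coleman-Oort conjecture for curves with automorphisms, with no restriction on the quotient curve. We prove that in each genus only finitely many curves with CM Jacobians have a non-trivial automorphism with more than twelve fixed points. The number twelve is optimal. In particular finiteness holds for bielliptic curves of genus $g\geq 8$. For $g\geq22$ seven fixed points suffice, and for $g\geq 60$ finiteness holds for all Galois covers of the line. The proof combines a recent rank bound of J.~Chen with an analysis of the points where the Torelli map ramifies over a Shimura curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chen, Lu and Zuo \cite{CLZ} proved that in each genus $g\geq8$ only finitely many superelliptic curves $y^n=F(x)$, with $F$ separable, have CM Jacobians. Their proof depends on the quotient by $y\mapsto e^{2\pi i/n}y$ being rational. Our main result allows any quotient and any local monodromy.

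\begin{theorem}[thirteen fixed points]\label{thm-main}
For fixed $g\geq2$ there are, up to isomorphism, only finitely many smooth complex curves of genus $g$ which have a CM Jacobian and admit a non-trivial automorphism with at least $13$ fixed points.
\end{theorem}

\begin{corollary}\label{cor-main}
For fixed $g\geq 2g'+6$, only finitely many curves of genus $g$ with CM Jacobians are double covers of curves of genus $g'$. In particular this holds for bielliptic curves of genus $g\geq8$.
\end{corollary}

The theorem is false with $12$ in place of $13$. Indeed, the families (39) and (40) of \cite{FGP} are Shimura curves. The first consists of hyperelliptic curves of genus $5$. The second consists of $\mathrm{SL}_2(\mathbb F_3)$-covers of $\Pbb^1$ of genus $7$ with branching orders $(2,3,3,3)$. The central involution has $12$ fixed points, so these curves are bielliptic. Thus the bound $g\geq8$ in Corollary \ref{cor-main} is sharp as well.

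In larger genus much less symmetry is needed.

\begin{theorem}\label{thm-second}
For fixed $g\geq22$, each of the following classes contains only finitely many curves of genus $g$ with CM Jacobians:
\begin{enumerate}
\item[(i)] curves with an involution fixing at least $7$ points, or with an automorphism of order $\geq3$ fixing at least $5$ points;
\item[(ii)] Galois covers of $\Pbb^1$ with an arbitrary group $G$, where we assume $g\geq27$ if $G\cong S_4$ and $g\geq60$ if $G\cong A_5$.
\end{enumerate}
\end{theorem}

We now place these statements in context and outline their proofs.

\subsection{Coleman-Oort conjecture}
Let $\Tcal_g^\circ\subset\Acal_g$ be the locus of Jacobians of smooth curves and $\Tcal_g$ its closure. A subvariety is \emph{contained generically} in $\Tcal_g$ if it lies in $\Tcal_g$ and meets $\Tcal_g^\circ$. By the Andr\'e-Oort conjecture for $\Acal_g$, proved by Tsimerman \cite{Ts}, the Zariski closure of any set of CM points is a finite union of Shimura subvarieties. Coleman's finiteness problem therefore takes the following form, cf.\ \cite{MO}.

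\begin{conjecture}[Coleman-Oort]
For $g\geq8$, no Shimura subvariety of positive dimension is contained generically in $\Tcal_g$.
\end{conjecture}

The recent preprint of J.~Chen \cite{Ch} proves this for $g\geq1000$. Our theorems are thus of interest for $g<1000$. We use the reduction to Shimura curves in \cite{Ch} and the results of its Sections 2--5; the statements are recalled in Section \ref{sec-shimura}. We do not use its treatment of the ramified case, from which the bound $1000$ arises.

\subsection{Variant for curves with automorphisms}
The results will be deduced from the following geometric form.

\begin{theorem}\label{thm-curve}
Let $C$ be a Shimura curve contained generically in $\Tcal_g$. Then the general curve parametrized by $C$ belongs to none of the classes in Theorems \ref{thm-main} and \ref{thm-second}.
\end{theorem}

Before \cite{CLZ}, Lu and Zuo \cite{LZ} had excluded Shimura curves from the hyperelliptic locus for $g\geq8$, and Moonen \cite{Mo} had determined which full families of cyclic covers of $\Pbb^1$ are Shimura varieties. For quotients of positive genus, Frediani and Porru \cite{FP} showed that the bielliptic locus itself is not totally geodesic for $g\geq4$. Mohajer \cite{Mh} considered non-compact Shimura curves in certain loci of cyclic covers.

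Our theorems recover the theorem of \cite{CLZ} when $n=2$, or $\deg F\geq13$, or $g\geq22$. The finitely many remaining superelliptic families are not treated again here. We do not prove the full conjecture, and we do not expect the bounds in Theorem \ref{thm-second} to be optimal.

\subsection{Strategy of the proof}
A Shimura curve $C$ lifts to a family of curves over a cover of degree at most two. If this cover is unramified, then by \cite{Ch} the Higgs field has rank at most $4$, and $g\leq21$. We show that thirteen fixed points force the rank to be at least $5$. So in all our cases the cover ramifies, and most of the work lies in excluding this.

(i). The fibre at a ramification point is a tree of hyperelliptic, elliptic and rational curves. The period map is exactly linear in suitable coordinates, so many holomorphic forms on nearby fibres are exact on large subsurfaces. From their primitives we deduce that an automorphism with seven fixed points is a bielliptic involution.

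(ii). For bielliptic families we apply the orbifold Miyaoka-Yau inequality to the quotient surface, with weight $2/3$ on the branch divisor. This leaves one value of the rank, which is excluded by a local computation.

(iii). For Galois covers of $\Pbb^1$ one reduces to dihedral groups. There the singular values of the Higgs field at the ramification point cannot all be $0$ or $1$, as they must be on a Shimura curve.

Section \ref{sec-shimura} contains the reduction to Theorem \ref{thm-curve}. That theorem is proved in Section \ref{sec-exclusion} from four propositions, whose proofs occupy Section \ref{sec-family}.

\subsection*{Notations}
The genus of a nodal curve is its arithmetic genus. Let $X_0$ be a stable curve of compact type. Its rational components are called \emph{spheres}, and the others are called \emph{positive}. If $p$ is a node on a component $Z$, the \emph{limb} of $Z$ at $p$ is the side of $p$ not containing $Z$. Every limb has positive genus. A \emph{Hankel form} on the polynomials of bounded degree is a bilinear form whose value on $(u,v)$ is a linear function of $uv$.

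\section{Shimura curves and dimensional reduction}\label{sec-shimura}

\subsection{Dimensional reduction}

\begin{theorem}[{\cite[Theorem 1.4]{Ch}}]\label{thm-red}
For $g\geq2$, every Shimura subvariety of positive dimension contained generically in $\Tcal_g$ contains a Shimura curve meeting $\Tcal^\circ_g$.
\end{theorem}

In genus $g$ there are finitely many topological types of finite group actions, and each defines a closed subset of $\Tcal_g^\circ$. Suppose such a subset contains infinitely many CM points. By \cite{Ts} and Theorem \ref{thm-red}, its closure contains a Shimura curve meeting $\Tcal_g^\circ$. Hence Theorem \ref{thm-curve} implies Theorems \ref{thm-main} and \ref{thm-second}. Corollary \ref{cor-main} follows by the Riemann-Hurwitz formula.

\subsection{The family representing a Shimura curve}
Let $C$ be a Shimura curve contained generically in $\Tcal_g$, normalized and taken at a sufficiently high level. As in \cite[\S3.1]{CLZ} and \cite[\S2.2]{Ch}, it is represented by a semi-stable family $f:S\to B$ over a complete curve. The complement $B^\circ$ of the cusps maps to $C$ with degree at most two. The stable fibres $X_t$ over $B^\circ$ are of compact type.

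\begin{definition}
The ramification points of $B^\circ\to C$, and the stable fibres over them, are called \emph{critical}. Their number is denoted by $b$.
\end{definition}

Put $\lambda=\deg f_*\omega_{S/B}$, and let $r>0$ be the generic rank of the Higgs field.

\begin{proposition}[{\cite[\S2, \S3.1, Lemmas 3.1 and 3.2]{Ch}}]\label{prop-basic}\leavevmode
\begin{enumerate}
\item[(a)] The kernel $F$ of the Higgs field is a flat subbundle, and $-\chi_{\rm top}(B^\circ)=2\lambda/r+b$. If the general fibre is hyperelliptic, then $b=0$.
\item[(b)] At a critical point there is a local parameter $t$ such that $H^{1,0}(X_t)$ is the graph of
$$t^2q:\ H^{1,0}(X_0)\longrightarrow H^{0,1}(X_0)=H^{1,0}(X_0)^\vee .$$
Here $q$ is a symmetric form of rank $r$ whose non-zero singular values, for the Hodge metric, are equal to $1$.
\item[(c)] Near a critical point the family has an involution $\iota$ covering $t\mapsto-t$ and acting by $-1$ on $H^1(X_0)$. It fixes all nodes of $X_0$, is the identity on spheres, and is an involution with rational quotient on each positive component. Two spheres never meet. The stable family has local equation $uv=t$ at a node lying on a sphere, and $uv=t^2$ at the other nodes. A positive component of genus $h$ carries at most $h+1$ nodes.
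\item[(d)] The block of $q$ between the two sides of a node has rank one. The block between two distinct positive components is zero unless they meet, or meet a common sphere. In these cases it is a non-zero multiple of the product of the evaluations at the nodes concerned.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 4.1]{Ch}}]\label{thm-unram}
If $b=0$, then $r\leq4$ and $g\leq21$.
\end{theorem}

Because of the level structure, all endomorphisms of the generic Jacobian are defined over $\Cbb(B)$. Hence the automorphisms of the geometric generic fibre act on the stable family over $B$; we call them automorphisms of $f$. Linearizing at a smooth point shows that the stabilizer of a component of a fibre acts faithfully on that component. On a critical fibre they preserve $q$. They also commute with $\iota$, since $\operatorname{Aut}(X_0)$ acts faithfully on $H^1(X_0)$. We write $|\Fix\sigma|$ for the number of fixed points of $\sigma$ on the general fibre.

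\section{Exclusion of Shimura curves from loci of curves with automorphisms}\label{sec-exclusion}

\subsection{Restrictions on the family}
We keep the family $f$ of the previous section. The next four propositions are proved in Section \ref{sec-family}.

\begin{proposition}\label{prop-rank}
Let $\sigma$ be an automorphism of $f$ of prime order $p$, and put $N=|\Fix\sigma|$. If $p=2$ and $N>0$, the Higgs field has rank at least $N/2-2$ on the anti-invariant forms. If $p$ is odd and $N\geq13$, then $r\geq6$.
\end{proposition}

\begin{proposition}\label{prop-critical}
Let $X_0$ be a critical fibre and $\sigma$ an automorphism of $f$.
\begin{enumerate}
\item[(i)] If $\sigma$ has order at least $3$, then $|\Fix\sigma|\leq4$.
\item[(ii)] An involution $\sigma$ with $|\Fix\sigma|>4$ agrees with $\iota$ on some positive component. An involution with the latter property agrees with $\iota$ on every positive component that it preserves, and it preserves exactly one sphere.
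\item[(iii)] Let $\sigma$ be an involution with $|\Fix\sigma|\geq7$, acting on this sphere by $x\mapsto-x$. Then, for a suitable choice of $x$, the sphere has exactly three limbs: two elliptic curves at $x=\pm1$, and a limb at $x=\infty$ on which $\sigma=\iota$. In particular $X_t/\sigma$ has genus one.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-corank}
Suppose that $f$ has a bielliptic involution, $g\geq8$ and $b>0$. Then $r\geq g-2$.
\end{proposition}

\begin{proposition}\label{prop-dihedral}
Let a dihedral group $G$ of order $2n$ act on $f$ with $X_t/G\cong\Pbb^1$. Then a critical fibre has no $G$-invariant component $Z$ of either of the following kinds:
\begin{enumerate}
\item[(i)] a sphere all of whose limbs have genus one, where $n\geq8$;
\item[(ii)] a positive component on which no element of $G$ agrees with $\iota$, where $n\geq12$ and $g\leq2n-1$.
\end{enumerate}
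\end{proposition}

\subsection{Non-existence of ramified bielliptic families}
Inequalities of Miyaoka-Yau type were applied to Shimura curves in \cite{LZ,CLZ,Ch}. Here we apply one to the quotient surface, with a weight larger than the natural weight $1/2$.

\begin{theorem}\label{thm-biell}
If $f$ has a bielliptic involution $\sigma$ and $g\geq8$, then $b=0$.
\end{theorem}

\begin{proof}
Assume $b>0$ and put $m=g-1\geq7$. Proposition \ref{prop-corank} gives $m/r\leq7/6$.

Over $B^\circ$ the involution does not exchange the branches of a node, since it would then have at most two fixed points. So after a base change which is \'etale over $B^\circ$, the quotient is a family $Y\to B$ of stable curves of genus one with $2m$ marked sections $D_i$. Put $D=\sum D_i$ and $\Psi=-D^2=\omega_{Y/B}\cdot D$, and let $\lambda_1\geq0$ be the degree of the Hodge bundle of $Y\to B$.

Let $e$ run over the separating nodes of the fibres of $Y$. Write $uv=t^{\ell_e}$ for the local equation at $e$, and $k_e\geq2$ for the number of marked points on its genus zero side. Put $\Delta=\sum\ell_e$, and let $\Delta'$ be the part of this sum with $k_e$ odd. The standard relations on $\overline{\mathcal M}_{1,2m}$ read
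\begin{equation}\label{eq-m1n}
\Psi=2m\lambda_1+\sum_e k_e\ell_e,\qquad \omega_{Y/B}^2=-\Delta,
\end{equation}
and the non-separating nodes have total thickness $12\lambda_1$.

A node of thickness $\ell$ contributes $\ell/2$ to the number of nodes of $f$ if the double cover is ramified there, and $2\ell$ otherwise. Also $\omega_{S/B}^2=2(\omega_{Y/B}+\frac12D)^2=\frac32\Psi-2\Delta$. Noether's formula therefore gives
\begin{equation}\label{eq-lambda}
\lambda\leq\tfrac18(\Psi-\Delta')+2\lambda_1 .
\end{equation}

Let $\Gamma$ be the sum of $\frac23D$ and the fibres over the cusps. The pair $(Y,\Gamma)$ is log canonical. The divisor $K_Y+\Gamma$ is big, because $\omega_{Y/B}+\frac12D$ is nef of positive fibre degree and $\chi_{\rm top}(B^\circ)<0$. For such a pair one has $(K_Y+\Gamma)^2\leq3e_{\rm orb}(Y,\Gamma)$ by \cite[Theorem 0.1]{La}. Put $\kappa=2\lambda/r+b$, and let $\sum^\circ$ denote a sum over the nodes above $B^\circ$. Then
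$$(K_Y+\Gamma)^2=\tfrac89\Psi-\Delta+\tfrac{8m}3\kappa,\qquad
e_{\rm orb}(Y,\Gamma)=\tfrac{4m}3\kappa+\sum\nolimits^\circ\frac1{\ell_e}.$$
Since $m/r\leq7/6$, we obtain
$$\tfrac89\Psi-\Delta\leq\tfrac{28}9\lambda+\tfrac{4m}3b+3\sum\nolimits^\circ\frac1{\ell_e}.$$
Substituting \eqref{eq-lambda} and \eqref{eq-m1n} gives
\begin{equation}\label{eq-final}
\Big(m-\frac{56}9\Big)\lambda_1+\sum_ec_e\leq\frac{4m}3\,b .
\end{equation}
Here $c_e$ is $\ell_e(k_e/2-1)$, increased by $\frac7{18}\ell_e$ if $k_e$ is odd, and decreased by $3/\ell_e$ if $e$ lies over $B^\circ$.

Every $c_e$ is non-negative. This is clear at the cusps. Over $B^\circ$, if $k_e$ is odd then $k_e\geq3$ and $\ell_e\geq2$, so $c_e\geq5/18$. If $k_e$ is even, the cover is of compact type only when $k_e=2m$, and then $c_e\geq m-4$.

By Propositions \ref{prop-critical}(iii) and \ref{prop-basic}(c), each critical fibre gives two nodes with $(k_e,\ell_e)=(2m-1,2)$ and $(2m,1)$. Together they contribute $3m-139/18>4m/3$. This contradicts \eqref{eq-final}.
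\end{proof}

\subsection{Non-existence of Shimura curves with many fixed points}
Suppose that $f$ has a non-trivial automorphism with at least $13$ fixed points. Passing to a power, we may assume that it has prime order. An involution has an even number of fixed points, so Proposition \ref{prop-rank} gives $r\geq5$. Hence $b>0$ by Theorem \ref{thm-unram}. The same theorem gives $b>0$ in the situation of Theorem \ref{thm-second}(i).

In both cases Proposition \ref{prop-critical} shows that the automorphism is a bielliptic involution. It has $2g-2$ fixed points, so $g\geq8$. This contradicts Theorem \ref{thm-biell}, and proves Theorem \ref{thm-curve} for these classes.

\subsection{Non-existence of Shimura curves of Galois covers}
Let $G$ act on $f$ with $X_t/G\cong\Pbb^1$, and let $g\geq22$. By Theorem \ref{thm-unram} there is a critical fibre $X_0$. By the previous subsection, involutions in $G$ have at most $6$ fixed points, and the other non-trivial elements have at most $4$. Recall that
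\begin{equation}\label{eq-RH}
2g-2=-2|G|+\sum_{\sigma\neq1}|\Fix\sigma| .
\end{equation}

The group $G$ fixes a vertex of the dual tree of $X_0$, or it reverses an edge. In the second case the subgroup preserving both sides of the edge is cyclic, and its quotient still has genus zero. We then replace $G$ by this subgroup. So we may assume that $G$ preserves a component $Z$. Every node has a non-trivial stabilizer, since otherwise its side away from $Z$ would embed in the genus zero curve $X_0/G$.

\smallskip
\emph{Step I: $G$ is not cyclic.}
Suppose it is. A cyclic group acting on $\Pbb^1$ has at most two points with non-trivial stabilizer, so $X_0$ has no spheres. Hence $\iota$ acts trivially on the smoothing parameters of all nodes.

Let $W$ be a component, with stabilizer $G_W$. We claim that $\iota$ acts trivially on the $G_W$-equivariant deformations of $W$ with its nodes marked. This is clear if $\iota|_W\in G_W$. Otherwise $G_W$ acts faithfully on $W/\iota$, and all points with non-trivial stabilizer lie over its two fixed points. So $W\to W/G_W$ has at most four branch points. If there are four, $\iota$ permutes them by a double transposition, which acts trivially on $\mathcal M_{0,4}$. The claim follows.

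Thus $\iota$ extends to an automorphism of each nearby fibre, acting by $-1$ on cohomology. The general fibre is then hyperelliptic, against Proposition \ref{prop-basic}(a).

\smallskip
\emph{Step II: $Z$ is positive.}
Suppose some element of $G$ agrees with $\iota$ on $Z$. It is a central involution, so the unique sphere that it preserves is $G$-invariant. We take this sphere as $Z$ and pass to Step III.

Otherwise $G$ embeds in $\operatorname{Aut}(Z/\iota)=\mathrm{PGL}_2(\Cbb)$, so it is dihedral, $A_4$, $S_4$ or $A_5$. By Proposition \ref{prop-critical} every $\sigma\neq1$ has at most four fixed points, and \eqref{eq-RH} gives $g\leq|G|-1$. Our hypotheses on $g$ exclude the three polyhedral groups. Proposition \ref{prop-dihedral}(ii) excludes the dihedral groups.

\smallskip
\emph{Step III: $Z$ is a sphere.}
Again $G\subset \mathrm{PGL}_2(\Cbb)$. By \eqref{eq-RH}, $g$ is at most $|G|-1$ plus the number of involutions. So $G$ is $S_4$, $A_5$, or dihedral of order $2n$ with $n\geq8$.

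Consider a limb $T$ at a point $p$ whose stabilizer has order $k$. If $k=2$, then $2g(T)+1\leq6$. If $k>2$, the other fixed point of the stabilizer lies in the orbit of $p$. Each non-trivial element of the stabilizer then has at most two fixed points specializing to $T$, or at most three if it is an involution. The Riemann-Hurwitz formula gives $g(T)\leq k/2$.

The number of nodes on $Z$ is at least $6$ for $S_4$ and $A_5$. For the dihedral group it is at least $n$, by stability. In each case it exceeds $g(T)+1$. By Corollary \ref{cor-valency} below, all limbs have genus one.

Counting the points of $Z$ with non-trivial stabilizer now gives $g\leq6+8+12=26$ for $S_4$. For $A_5$ it gives $g\leq20+30=50$, since no automorphism of order five of an elliptic curve has a fixed point. The dihedral case is excluded by Proposition \ref{prop-dihedral}(i). This completes the proof of Theorem \ref{thm-curve}.\qed

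\section{Families of curves with automorphisms}\label{sec-family}

\subsection{Preliminaries}
Let $X_0$ be a critical fibre, $Z$ a component, and $\eta\neq0$ a local section of the Hodge bundle. After division by a suitable power of $t$, the section $\eta$ restricts to a non-zero meromorphic form on $Z$ with poles only at nodes. We call this form the \emph{leading term} of $\eta$ on $Z$. The leading terms of a module of sections of rank $k$ fill a vector space of dimension $k$.

Let $T$ be the limb of $Z$ at $p$. A small circle around $p$ on $Z$ cuts off a bordered subsurface $T_t\subset X_t$ of genus $g(T)$.

\begin{lemma}\label{lem-leading}\leavevmode
\begin{enumerate}
\item[(i)] The forms on one side of a node which are $q$-orthogonal to the other side make up a hyperplane. Each of them extends to a section which is exact on the other side for all $t$. This extension is compatible with automorphisms.
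\item[(ii)] The order at $p$ of the leading term of $\eta$ is the number of zeros of $\eta$ in $T_t$, minus $2g(T)$.
\item[(iii)] Suppose $\eta$ is exact on $T_t$. Then near $p$ its leading term is $dw$, where $w$ is holomorphic and vanishes at $p$ to some order $d\geq2$. After adjusting the boundary of $T_t$, a primitive of $\eta$ maps $T_t$ properly onto a disc with degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use Proposition \ref{prop-basic}(b),(d): the class $\omega+t^2q(\omega)$ lies in the cohomology of the side carrying $\omega$. Part (ii) is the Poincar\'e-Hopf formula. In (iii), the rescaled primitives converge to $w$ near the boundary circle. The argument principle shows that $w$ has no pole, and gives the degree. Finally $d\neq1$ because $T_t$ is not a disc.
\end{proof}

\begin{corollary}\label{cor-valency}
If a sphere has a limb of genus $h\geq2$, then it carries at most $h+1$ nodes.
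\end{corollary}

\begin{proof}
Place the limb at $x=\infty$. Lemma \ref{lem-leading} gives $h-1$ independent forms $P(x)dx$, with $P$ a polynomial of degree at most $2h-2$ vanishing at all other nodes.
\end{proof}

\subsection{Proof of Proposition \ref{prop-rank}}
The argument is an equivariant version of the use of Clifford's theorem and the Castelnuovo-de Franchis lemma in \cite{BGN,GST}.

Let $X$ be a general fibre and $\pi:X\to Y=X/\sigma$ the quotient, of genus $g'$. For a non-trivial character $\chi$ put $l(\chi)=-\deg(\pi_*\Ocal_X)_{\bar\chi}$. Then
$$l(\chi)\geq1,\qquad l(\chi)+l(\bar\chi)=N,\qquad l(\chi\psi)\leq l(\chi)+l(\psi).$$
The line bundle $(\pi_*\omega_X)_\chi$ has degree $2g'-2+l(\chi)$. Let $r_\chi=r_{\bar\chi}$ be the rank of the Higgs field on its sections. We claim that
\begin{equation}\label{eq-rank}
r_\chi\geq\min\{l(\chi),l(\bar\chi)\}-2 .
\end{equation}

We may assume $l:=l(\chi)\leq l(\bar\chi)$. Put $u=\operatorname{rank}F_\chi=g'-1+l-r_\chi$. The claim is that $u\leq g'+1$, so suppose $u\geq2$. The bundle $\Vcal=\pi_*(\Omega^1_S|_X)_\chi$ is an extension
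$$0\to(\pi_*\Ocal_X)_\chi\to\Vcal\to(\pi_*\omega_X)_\chi\to0$$
whose coboundary is the Higgs field. Hence $h^0(\Vcal)=u$ and $\deg\Vcal\leq2g'-2$.

Suppose first that the sections generate $\Vcal$ generically. Then $\Vcal$ is an extension of two effective line bundles of total degree at most $2g'-2$. Clifford's theorem gives $u\leq g'+1$.

Otherwise all sections lie in a line subbundle $M\subset\Vcal$. It embeds in $(\pi_*\omega_X)_\chi$ with colength at least $r_\chi$, so $\deg M\leq g'-1+u$. Over a small disc in $B$, a flat basis of $F_\chi$ has constant periods. It therefore lifts to closed holomorphic $1$-forms $\eta_1,\dots,\eta_u$ of character $\chi$ on the surface, and these are pairwise proportional. Differentiating $\eta_i=h_i\eta_1$ gives $dh_i\wedge\eta_1=0$. So the map $[\eta_1:\dots:\eta_u]$ has rank one, and it sends all the curves $Y_t$ onto one fixed curve.

The form $\eta_1$ restricts to zero on each curve of fixed points of $\sigma$. Such a curve lies in a level set of a local primitive of $\eta_1$, so the $h_i$ are constant on it. If the map were birational on $Y_t$, then $Y_t$ and its branch points would be constant, and $f$ would be isotrivial. Thus it has degree at least two. Then $2(u-1)\leq\deg M\leq g'-1+u$, which proves \eqref{eq-rank}.

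The case $p=2$ follows. Let $p$ be odd and $N\geq13$. It suffices to find $\psi$ with $5\leq l(\psi)\leq N-5$, for then $r\geq2r_\psi\geq6$. Choose $\chi$ with $l(\chi)$ minimal. If $l(\chi)\geq5$, take $\psi=\chi$. Otherwise the sequence $l(\chi),l(\chi^2),\dots,l(\chi^{p-1})$ starts at a value $\leq4$, ends at a value $\geq9$, and increases by at most $4$ at each step. So it takes a value between $5$ and $8$.\qed

\subsection{Proof of Proposition \ref{prop-critical}}
If $\sigma$ exchanges the branches of a node, then $|\Fix\sigma|\leq2$ and no component is preserved. Otherwise the preserved components form a subtree. In this case $|\Fix\sigma|$ is the number of smooth points of $X_0$ fixed by $\sigma$.

(i). On a preserved positive component $Z$, the automorphism $\sigma$ acts non-trivially on $Z/\iota$. Its fixed points on $Z$ thus lie over two points of $Z/\iota$, and a node is the only point over its image. So if $\sigma$ fixes $j$ nodes of $Z$, then $j\leq2$ and it fixes at most $4-2j$ other points. The same bounds hold on a sphere. The subtree is therefore a chain, and $|\Fix\sigma|\leq4$.

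(ii). Suppose the involution $\sigma$ fixes a node on a positive component. Then $\sigma=\iota$ on that component, because point stabilizers are cyclic. If $\sigma$ agrees with $\iota$ on no positive component, the subtree is thus a single vertex, and $|\Fix\sigma|\leq4$.

Otherwise $\sigma=\iota$ on all preserved positive components, and all their neighbours are preserved. If no sphere were preserved, $\sigma$ would act by $-1$ on cohomology, contradicting Proposition \ref{prop-basic}(a).

Each preserved sphere has limbs which are exchanged in pairs. Their images in $X_0/\sigma$ account for all of $H^1(X_t/\sigma,\mathbb Z)$. This gives an orthogonal decomposition with one non-zero summand for each preserved sphere. By Proposition \ref{prop-basic}(b),(d), it is a decomposition of Hodge structures for all $t$. The polarized Jacobian of the smooth curve $X_t/\sigma$ is indecomposable, so only one sphere is preserved.

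(iii). Let $h'\leq h$ be the genera of the limbs at $0$ and $\infty$, an absent limb having genus zero. On both limbs $\sigma=\iota$. So $|\Fix\sigma|=2h+2h'+2\geq8$, and $h\geq2$.

Apply Lemma \ref{lem-leading} to the limb at $\infty$. Its forms are anti-invariant. We get an $(h-1)$-dimensional space of leading terms $P(x)dx$, with $P$ even, of degree at most $2h-2$, and vanishing at all other nodes. The even polynomials of this degree form a space of dimension $h$. Hence the other nodes are a single pair, say $x=\pm1$, and every even $P$ of degree at most $2h-2$ with $P(1)=0$ occurs. In particular $h'=0$ and $h\geq3$.

Let $T$ be the limb at $x=1$. The leading term $(x^2-1)dx$ presents $T_t$ as a double cover of a disc, with $2g(T)+1$ ramification points. The leading term $(x^2-1)^2dx$ gives a holomorphic function on $T_t$ whose limit vanishes to order three at $x=1$. The odd part of this function, with respect to the covering involution, has winding number $3$ on the boundary. It vanishes at all the ramification points, so $g(T)=1$.\qed

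\subsection{Proof of Proposition \ref{prop-corank}}
Put $m=g-1\geq7$ and suppose $r\leq m-2$. By Proposition \ref{prop-rank}, the anti-invariant part $F^-$ of $F$ has rank two, and the Higgs field vanishes on the invariant form. So $Y=X_t/\sigma$ is a constant elliptic curve. The anti-invariant forms on $X_t$ are the sections of a line bundle $L_t$ of degree $m$ on $Y$.

Let $X_0$ be as in Proposition \ref{prop-critical}(iii). Let $H$ be the component attached to the sphere at $x=\infty$, and call this node $p_0$. As $t\to0$, all branch points tend to one point $o\in Y$.

\smallskip
\emph{Step I: every limb $T$ of $H$ at a node other than $p_0$ has genus one.}
By Lemma \ref{lem-leading}(i), there are $k\geq m-g(T)-1\geq1$ independent anti-invariant sections which are exact on $T_t$. Their anti-invariant primitives vanish at the $2g(T)+1$ fixed points in $T_t$. By Lemma \ref{lem-leading}(ii),(iii), each such section has at least $4g(T)$ zeros in $T_t$. As a section of $L_t$, it thus has at least $2g(T)$ zeros tending to $o$.

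If $k=1$, then $2g(T)\leq m\leq g(T)+2$, which is impossible for $m\geq7$. If $k\geq2$, choose the section to vanish to order $k-1$ at a general point of $Y$. By Abel's theorem its remaining $m-k+1$ zeros cannot all tend to $o$. So $2g(T)\leq m-k\leq g(T)+1$, as required.

\smallskip
\emph{Step II: local coordinates.}
Let $z$ be a flat coordinate on $Y$, centred at one of the $2m-1$ branch points belonging to the limb at $\infty$. These branch points are all $O(t^3)$. We reparametrize $t$ so that the last branch point is $z=-t$. Then
$$x=\sqrt{(z+t)/z},\qquad s=tx$$
give coordinates on the sphere and on $H$ near $p_0$ respectively, and
\begin{equation}\label{eq-dz}
dt\wedge dz=\frac{-2tx}{(x^2-1)^2}\,dt\wedge dx=\frac{-2t^3s}{(s^2-t^2)^2}\,dt\wedge ds .
\end{equation}

Consider an anti-invariant section. At $t=0$, let it equal $\alpha\,ds$ at $p_0\in H$, and $\beta\,dz$ on the elliptic limb at $x=1$. Along the sphere its odd primitive is
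\begin{equation}\label{eq-w1}
t\Big(\alpha x+\frac{\beta x}{x^2-1}\Big)+O(t^2).
\end{equation}
For $|t|\ll|z|$ the displayed term expands as
$$\beta z+\Big(\alpha+\frac\beta2\Big)t+\Big(\frac\alpha2-\frac\beta8\Big)\frac{t^2}z+\cdots .$$
The higher terms contribute no pole in $z$ up to order $t^2$. A form on $Y$ with a single double pole is never cohomologous to a holomorphic form. Let $v_0$ span the anti-invariant forms on the two elliptic limbs. We conclude that the $q$-pairing of our form with $v_0$ is a fixed non-zero multiple of $4\alpha-\beta$. In particular $q(v_0,v_0)\neq0$, and $\beta=4\alpha$ on $F^-$.

\smallskip
\emph{Step III: $F^-$ has a flat basis $\eta_1,\eta_2$ whose restrictions to $H$ vanish at $p_0$ to orders $k-1$ and $k+1$, for some odd $k$.}
Identify the holomorphic forms on $H$ with polynomials on $H/\iota$. In the $\sigma$-equivariant deformation the component $H$ stays hyperelliptic, and its moduli are even functions of $t$. At order $t^2$ the necks contribute only multiples of squares of evaluations, by the plumbing formulas of \cite{HN} and \cite[\S3.2]{Ch}. So the block of $q$ on $H$ is a Hankel form.

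Let $v_1,\dots,v_a$ be the forms on the limbs of Step I, attached at $p_1,\dots,p_a$. Proposition \ref{prop-basic}(c) gives $a\leq g(H)$. Each $v_j$, $j\geq0$, pairs under $q$ only with itself and, through evaluation at $p_j$, with the forms on $H$.

We eliminate the coefficients of the $v_j$ from the equations of $\ker q$. If $q(v_j,v_j)\neq0$, this changes the Hankel form by a multiple of the square of an evaluation. If $q(v_j,v_j)=0$, then $j\geq1$, and the effect is to restrict the Hankel form to the polynomials vanishing at $p_j$. The evaluations at $p_1,\dots,p_a$ are independent, so all the coefficients are determined by the form on $H$.

Thus restriction to $H$ identifies $F^-$ with the kernel of a Hankel form. By Kronecker's theorem on Hankel forms, a kernel of dimension two consists of the products of one binary form with all linear forms. The assertion follows.

\smallskip
\emph{Step IV: the contradiction.}
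Lift $\eta_i$ to closed anti-invariant forms $dw_i$ on the surface, with $w_i$ odd near the sphere. Their wedge product is invariant, so
\begin{equation}\label{eq-wedge}
dw_1\wedge dw_2=\nu(t)\,dt\wedge dz
\end{equation}
for some function $\nu$, possibly zero. A flat section with $\alpha=0$ has $\beta=0$, so it is exact on the side of $p_0$ containing the sphere. By Lemma \ref{lem-leading}(iii), the leading term of its primitive is then $t^cP(x)$, where $P$ is an odd polynomial with $\deg P\leq c$ and $P'(\pm1)=0$.

Suppose $k=1$. Then $w_1$ is given by \eqref{eq-w1} with $\beta=4\alpha\neq0$. For $w_2$ we have $c\leq3$, so its leading term is $t^3(x^3-3x)$ up to a constant. The left side of \eqref{eq-wedge} has leading term
$$3t^3x\Big(2\alpha+2\beta-\frac{4\beta}{(x^2-1)^2}\Big)dt\wedge dx .$$
Since $\alpha+\beta\neq0$, this contradicts \eqref{eq-dz}.

Suppose $k\geq3$. Expand $w_i$ near $p_0$ in Laurent monomials in $t$ and $s$. Give $t$ weight $1$ and $s$ weight $\rho\in(0,1]$, and let $f_i$ be the part of $w_i$ of least weight. For $\rho=1$ the $f_i$ are polynomials in $t,s$, and they are not monomials. Lowering $\rho$ raises the weights of terms with negative powers of $s$, and does not raise the others. So the $f_i$ are polynomials for every $\rho$. For small $\rho$ they are $s^k$ and $s^{k+2}$, up to constants.

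Take the largest $\rho$ for which $s^k$ occurs in $f_1$ and $s^{k+2}$ occurs in $f_2$. Then at least one $f_i$ is not a monomial. If $df_1\wedge df_2=0$, quasi-homogeneity shows that $f_1^{k+2}/f_2^k$ is constant. Since $k$ and $k+2$ are coprime, at $t=1$ both $f_i$ are then multiples of powers of one linear polynomial in $s$. Being odd, both are monomials, which is false.

So $df_1\wedge df_2$ is a non-zero polynomial form, and it is the part of least weight of the left side of \eqref{eq-wedge}. By \eqref{eq-dz}, the corresponding part of the right side is zero or is not a polynomial. This contradiction finishes the proof.\qed

\subsection{Proof of Proposition \ref{prop-dihedral}}
We choose a coordinate $x$, on $Z$ in case (i) and on $Z/\iota$ in case (ii), in which $G$ is generated by $x\mapsto e^{2\pi i/n}x$ and $x\mapsto1/x$. As in Section \ref{sec-exclusion}, every node has a non-trivial stabilizer. The form $q$ pairs each eigenspace of the rotation with the conjugate eigenspace. By Proposition \ref{prop-basic}(b), each of these blocks has all its singular values equal to $0$ or $1$.

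\smallskip
(i). Since $n\geq8$, there are no elliptic limbs at $0$ and $\infty$. So the limbs lie at one or both of the orbits $x^n=\pm1$. Let $v_x$ be unit forms on them, permuted by the rotation. For $x\neq x'$ the plumbing formula through a sphere (\cite{HN}, \cite[\S3.2]{Ch}) gives
$$q(v_x,v_{x'})=c_xc_{x'}\frac{xx'}{(x-x')^2}.$$
The numbers $c_x\neq0$ and $q(v_x,v_x)$ are constant on each orbit. For $0\leq j\leq n$ one has
$$\sum_{w^n=1,\ w\neq1}\frac{w^{j+1}}{(1-w)^2}=\frac{j(n-j)}2-\frac{n^2-1}{12},\qquad
\sum_{w^n=-1}\frac{w^{j+1}}{(1-w)^2}=\frac{n(2j-n)}4 .$$
Put $y=j-n/2$. Use the orthonormal vectors $n^{-1/2}\sum x^{\pm j}v_x$, the sum being taken over one orbit. Then the $j$-th block of $q$ is
$$M(y)=\begin{pmatrix}a_1y^2+b_1&cy\\ cy&a_2y^2+b_2\end{pmatrix}\quad\text{or}\quad M(y)=(a_1y^2+b_1),\qquad a_i\neq0 .$$
The expression $\tr\big((MM^*)^2\big)-\tr(MM^*)$ is a polynomial of degree four in $y^2$. It must vanish at $[n/2]+1\geq5$ distinct values, which is impossible.

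\smallskip
(ii). The stabilizer in $G\times\langle\iota\rangle$ of a Weierstrass point of $Z$ is cyclic, so its stabilizer in $G$ has odd order. Each orbit of Weierstrass points gives a fixed point of $\iota$ on $Z/G\cong\Pbb^1$. Hence there are at most two such orbits. Each of them is free, or is $\{0,\infty\}$ with $n$ odd. So $h=g(Z)$ is $n-1$, $n$ or $2n-1$.

\smallskip
\emph{Step I: $X_0=Z$.}
Otherwise $h=n$, and there are two limbs, at $0$ and $\infty$, each of genus at most $(n-1)/2$. The component attached at $0$ has an automorphism of order $n$ fixing the node, so its genus is at least two. The node is a Weierstrass point, so this component has an eigenform vanishing there to order exactly two.

By Lemma \ref{lem-leading}, this form extends to an eigensection which is exact outside the limb. Its leading term on $Z$ is $dw$, where $w$ is a non-constant eigenfunction with a single pole, at $0$, of order at most $n-2$. Comparing characters at the node shows that this order is congruent to $3$ modulo $n$. So it equals $3$, which is a gap at a Weierstrass point of $Z$. This is a contradiction.

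\smallskip
\emph{Step II: the shape of $q$.}
We use the second variation of the periods, obtained by differentiating Rauch's formula; cf.\ \cite{CPT,CFG}, and \cite[\S7]{Ch} for a related analysis. Consider an arc of smooth curves through $Z$, with tangent vector $\xi\in H^0(Z,2K_Z)^\vee$ and period matrix $\Pi(t)$. For a quadric $Q$ containing the canonical image of $Z$,
\begin{equation}\label{eq-second}
\Pi''(0)(Q)=c\,(\xi\otimes\xi)(Q\cdot\mathsf B),\qquad c\neq0.
\end{equation}
Here $Q$ is viewed as a bidifferential, and $\mathsf B$ is the normalized bidifferential with a double pole on the diagonal. The part of $\mathsf B$ which is $\iota$-invariant in both variables is $dx\,dx'/2(x-x')^2$.

Write $Z$ as $y^2=\Phi(x)$, and put $e_j=x^{j+(h-1)/2}dx/y$ for $|j|\leq(h-1)/2$. The reflection sends $e_j$ to $e_{-j}$, up to a common sign. Moreover $q(e_i,e_j)=0$ unless $n$ divides $i+j$.

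The tangent vector $\xi$ of our family is $G$-invariant and $\iota$-anti-invariant. Put $\xi_j=\xi(e_j\,dx/x)$ for $|j|\leq(h-3)/2$. Then \eqref{eq-second} gives
$$q(e_{i+1},e_{j-1})-2q(e_i,e_j)+q(e_{i-1},e_{j+1})=c'\xi_i\xi_j,\qquad c'\neq0 .$$
If $\xi_j\neq0$, then $e_j$ and $e_{-j}$ are invariant under the rotation, and we claim that $j=0$. For $h\leq n$ this holds because $|2j|<n$. For $h=2n-1$ the rotation fixes the points over $0$ and $\infty$, since otherwise $\iota$ would have a third fixed point on $Z/G$. The quotient by the rotation then has genus one, so only one $e_j$ is invariant.

Solving the recurrence, and using the symmetry of $q$, we find
$$q(e_j,e_{-j})=a|j|+c_0,\qquad q(e_i,e_j)=c_1\quad\text{if }i+j=\pm n .$$
Here $a=0$ if and only if $\xi=0$.

\smallskip
\emph{Step III: comparison with the Hodge metric.}
We have $\langle e_i,e_j\rangle=\int x^i\bar x^j\,d\mu$, where $\mu$ is a positive measure of full support on $\Cbb^*$, invariant under $x\mapsto1/x$.

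Let $h\leq n$. Then $(a,c_0)\neq(0,0)$, and for each index $j\geq0$ the number $|aj+c_0|^2$ is $0$ or $\|e_j\|^4$. The function $\|e_j\|^2=\int\cosh(2j\log|x|)\,d\mu$ is a power series in $j^2$ with positive coefficients. So $\|e_j\|^4$ has positive third derivative for $j>0$, and it agrees with a quadratic polynomial at no more than three points $j\geq0$. This allows at most four indices $j\geq0$, whereas there are at least six.

Let $h=2n-1$. For $1\leq j\leq n/2$, the block of $q$ between $(e_j,e_{j-n})$ and $(e_{-j},e_{n-j})$ has determinant
$$(aj+c_0)\big(a(n-j)+c_0\big)-c_1^2=c_2-a^2u,\qquad u=(j-n/2)^2,$$
with $c_2$ independent of $j$. Both pairs have Gram determinant
$$\frac12\iint|xx'|^{2j-n}\,\frac{|x^n-x'^n|^2}{|xx'|^n}\,d\mu(x)\,d\mu(x').$$
This is a power series in $u$ with positive coefficients. The number $|c_2-a^2u|$ equals it or is zero, for at least six values of $u$. The preceding argument, applied in the variable $u$, forces $a=c_2=0$.

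\smallskip
\emph{Step IV: the remaining case.}
We now have $h=2n-1$, $\xi=0$, and $c_1=\epsilon c_0\neq0$ with $\epsilon=\pm1$. Thus
$$q(e_i,e_j)=\frac{c_0}n\sum_{x^n=\epsilon}x^{i+j}.$$
Choose coordinates on the Kuranishi space of $Z$ in which $\iota$ is linear. The anti-invariant part of our arc is $O(t^3)$, and the period map is $\iota$-invariant. So the invariant part is an arc of hyperelliptic curves, in the parameter $\tau=t^2$, with period matrix $\tau q+O(\tau^3)$.

The tangent vector $\xi'$ of this arc is determined by $q$. It is an $\iota$-invariant combination, with non-zero coefficients, of the evaluations at the points over $x^n=\epsilon$. None of these is a Weierstrass point. Let $P$ be a polynomial of degree $n-1\leq h-3$ vanishing at all but one of the roots of $x^n=\epsilon$, and take
$$Q=(x-x')^2P(x)P(x')\,\frac{dx\,dx'}{yy'}.$$
Only the two diagonal points over the remaining root contribute to $(\xi'\otimes\xi')(Q\cdot\mathsf B)$. They give equal non-zero terms. By \eqref{eq-second}, the second derivative of the period matrix with respect to $\tau$ is non-zero. This contradicts the expansion $\tau q+O(\tau^3)$.\qed

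\begin{thebibliography}{CLZ}

\bibitem[BGN]{BGN} M.~A. Barja, V. Gonz\'alez-Alonso and J.~C. Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018).

\bibitem[Ch]{Ch} J. Chen, \emph{On the Coleman-Oort conjecture}, preprint, arXiv:2612.29287.

\bibitem[CLZ]{CLZ} K. Chen, X. Lu and K. Zuo, \emph{Finiteness of hyperelliptic and superelliptic curves with CM Jacobians}, arXiv:1611.08477; published as \emph{Finiteness of superelliptic curves with CM Jacobians}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 54 (2021), 1591--1662.

\bibitem[CFG]{CFG} E. Colombo, P. Frediani and A. Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus}, Internat. J. Math. 26 (2015).

\bibitem[CPT]{CPT} E. Colombo, G.~P. Pirola and A. Tortora, \emph{Hodge-Gaussian maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001).

\bibitem[FGP]{FGP} P. Frediani, A. Ghigi and M. Penegini, \emph{Shimura varieties in the Torelli locus via Galois coverings}, Int. Math. Res. Not. (2015); arXiv:1402.0973.

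\bibitem[FP]{FP} P. Frediani and P. Porru, \emph{On the bielliptic and bihyperelliptic loci}, arXiv:1807.02073.

\bibitem[GST]{GST} V. Gonz\'alez-Alonso, L. Stoppino and S. Torelli, \emph{On the rank of the flat unitary summand of the Hodge bundle}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[HN]{HN} X. Hu and C. Norton, \emph{General variational formulas for Abelian differentials}, arXiv:1706.05366.

\bibitem[La]{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) 86 (2003), 358--396.

\bibitem[LZ]{LZ} X. Lu and K. Zuo, \emph{The Oort conjecture on Shimura curves in the Torelli locus of curves}, arXiv:1405.4751.

\bibitem[Mh]{Mh} A. Mohajer, \emph{On Shimura curves generated by families of Galois $G$-covers of curves}, arXiv:2311.13829.

\bibitem[Mo]{Mo} B. Moonen, \emph{Special subvarieties arising from families of cyclic covers of the projective line}, Doc. Math. 15 (2010), 793--819.

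\bibitem[MO]{MO} B. Moonen and F. Oort, \emph{The Torelli locus and special subvarieties}, Handbook of Moduli, Vol.~II, International Press, 2013.

\bibitem[Ts]{Ts} J. Tsimerman, \emph{The Andr\'e-Oort conjecture for $\Acal_g$}, Ann. of Math. (2) 187 (2018), 379--390.

\end{thebibliography}

\end{document}
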